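\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\thom}{\mathrm{th}}
\newcommand{\mono}{\hookrightarrow}
\renewcommand{\cap}{\smallfrown}
\renewcommand{\cup}{\smallsmile}

\begin{document}

\title{Closed embeddings and Poincar\'e Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panin and Yagunov established Poincar\'e Duality for smooth projective
varieties in every theory represented by an oriented commutative ring
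$T$-spectrum. We give a short proof of their theorem which needs no
formula for the trace of a projection or for the diagonal of $\PP^n$.
The main step is that a family of cohomology classes compatible with
all closed embeddings of smooth projective varieties is constant.
This follows from homotopy invariance.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

In topology, a complex orientation of a ring spectrum gives every
compact complex manifold a fundamental class, and the cap-product with
this class identifies cohomology with homology~\cite{Ad}.

Panin and Yagunov~\cite{PY1} carried this over to an arbitrary field
$k$. An orientation of a commutative ring $T$-spectrum $\cA$ yields,
for projective morphisms $f$, trace operators $f_!$ in cohomology and
$f^!$ in homology. For a smooth projective variety
$\pi\colon X\to\pt$ with diagonal $\Delta$, put $[X]=\pi^!(1)$. Their
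theorem says that
\[
\cap[X]\colon A^*(X)\to A_*(X)\qquad\text{and}\qquad
\Delta_!(1)/\colon A_*(X)\to A^*(X)
\]
are inverse to each other. It applies, for instance, to motivic
cohomology and to algebraic cobordism.

The two kinds of traces are constructed separately, and the heart of
the theorem is the relation
\begin{equation}\label{heart}
\Delta_!(1)/[X]=1
\end{equation}
between them. In~\cite{PY1} the theorem is deduced from two projection
formulae for all projective morphisms. These are checked on one class
of morphisms after another. The last class, the projections
$X\times\PP^n\to X$, requires an expansion of the diagonal of $\PP^n$
and an induction on $n$. D\'eglise~\cite{De} constructs Gysin morphisms
of motives, which induce traces of both kinds at once and make duality
formal; see also~\cite{PY2} for duality at the level of motives. In his
construction the work lies again in $\PP^n$, whose duality is obtained
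first, from the projective bundle theorem and the class of the
diagonal. One can also start from motivic Atiyah duality, which is
proved by an induction on projective spaces~\cite{Ay,AHI} or by an
explicit collapse map~\cite[\S5.3]{Ho}.

We do not compute the left-hand side of~\eqref{heart} for any variety
except the point. We check that it is compatible with closed
embeddings, and we show that every family of classes with this property
is constant (Theorem~\ref{const}). The latter statement uses neither
traces nor orientations.

The Constancy Theorem and its use here are, as far as we know, new. The
other ideas are borrowed. Treating both traces of a closed embedding as
one morphism is the point of view of~\cite{De}. The formal passage
from~\eqref{heart} to duality follows~\cite{PY1}. The affine bundle in
Section~4 is Jouanolou's~\cite{Jo}; it also occurs, with the Segre
embedding, in Voevodsky's construction of the collapse
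map~\cite[\S2]{Vo}.

Section~1 recalls the products. In Section~2 we state the Duality
Theorem and deduce it from two assertions, whose proofs occupy
Sections~3 and~4. Appendix~A contains two complements on trace
structures.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item Varieties are smooth and quasi-projective over $k$, and need not
be connected or equidimensional; $\pt=\operatorname{Spec}k$.
\item $\pi_X\colon X\to\pt$ is the structure morphism, $\Delta_X$ is
the diagonal, and $p_1,p_2$ are the projections of a product.
\item $\PP(E)$ is the bundle of lines in $E$, and $\mathbf 1$ is the
trivial line bundle.
\item Given $f\colon X'\to X$ and a closed embedding
$i\colon Y\mono X$, we put $Y'=Y\times_XX'$ and write
$i'\colon Y'\mono X'$, $f'\colon Y'\to Y$ for the induced maps. We call
$f$ \emph{transversal} to $i$ if $Y'$ is smooth (possibly empty) and
the natural map $N_{i'}\to f'^*N_i$ of normal bundles is an
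isomorphism.
\end{itemize}

\section{Products in (co)homology}

Let $\cA$ be an orientable symmetric commutative ring $T$-spectrum. We
write $A^*=A^0\oplus A^1$ for $\bigoplus A^{p,q}$ graded by the parity
of $p$, and likewise $A_*=A_0\oplus A_1$. Fix a \emph{Chern element},
that is, a class $\gamma\in A^0(\PP^\infty)$ such that
$\gamma|_{\PP^0}=0$ and $1,\gamma|_{\PP^1}$ is a basis of $A^0(\PP^1)$
over $A^0(\pt)$. It need not be homogeneous. Pulling $\gamma$ back
along classifying maps~\cite[\S4, Prop.~3.8]{MV} gives Chern classes
$c(L)$ of line bundles, with $c(\cO(-1))=\gamma$.

Interchanging classes of bidegrees $(p,q)$ and $(p',q')$ in a product
gives the factor $(-1)^{pp'}\epsilon^{qq'}$. Here
$\epsilon\in A^{0,0}(\pt)$ is the scalar by which
$[x:y]\mapsto[-x:y]$ acts on the reduced cohomology of
$\PP^1$~\cite[\S6.1]{Mo}. This automorphism preserves $\cO(-1)$, so it
fixes the free generator $\gamma|_{\PP^1}$. Hence $\epsilon=1$, and
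even classes commute with all classes.

The cup-, cap-, cross- and slant-products are defined as in topology
and obey the same formal rules~\cite[13.50--13.61]{Sw}. Thus $A_*(X)$
is a unital $A^*(X)$-module, and
$\alpha\cap f_*a=f_*(f^*\alpha\cap a)$. For
$\beta\in A^*(X\times X)$, $\alpha\in A^*(X)$, $a,b\in A_*(X)$ and
$f\colon Y\to X$, with at most one odd class in each formula,
\begin{align}
\beta/(\alpha\cap a)&=(\beta\cup p_2^*\alpha)/a,\label{P1}\\
\alpha\cup(\beta/a)&=(p_1^*\alpha\cup\beta)/a,\label{P2}\\
(\beta/a)\cap b&=p_{1*}(\beta\cap(b\times a)),\label{P3}\\
f^*(\beta/a)&=((f\times\id)^*\beta)/a.\label{P4}
\end{align}

We shall also write products as compositions. An \emph{$\cA$-map}
$X\rightsquigarrow Y$ is an element of
\[
\bigoplus_{p,q}\operatorname{Hom}_{SH(k)}
(X_+,\;Y_+\wedge\Sigma^{p,q}\cA).
\]
The multiplication of $\cA$ defines an associative composition of
$\cA$-maps, and the unit of $\cA$ makes every morphism of varieties an
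$\cA$-map. Smashing with $W_+$ gives an operation
$g\mapsto\id_W\times g$ which respects composition. A cohomology class
of $X$ is an $\cA$-map $X\rightsquigarrow\pt$, and a homology class is
an $\cA$-map $\pt\rightsquigarrow X$. For $\beta\in A^0(W\times X)$,
$\theta\in A^0(X)$ and $a\in A_*(X)$, the definitions of the products
read
\begin{equation}\label{comp}
\beta/a=\beta\circ(\id_W\times a),\qquad
\theta\cap a=(\id_X\times\theta)\circ\Delta_X\circ a.
\end{equation}

\section{The Poincar\'e Duality Theorem}

The theorem is a statement about the trace structures that
Panin~\cite{Pa2} and Pimenov~\cite{Pi} attach to $\gamma$. They assign
to a projective morphism $f\colon Y\to X$ even operators
$f_!\colon A^*(Y)\to A^*(X)$ and $f^!\colon A_*(X)\to A_*(Y)$, with
the following basic properties.
\begin{itemize}
\item[(T1)] Both assignments are functorial, and $f_!$ is a map of
$A^*(X)$-bimodules.
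\item[(T2)] If $f$ is transversal to a closed embedding $i$, then
$f^*i_!=i'_!f'^*$ and $i^!f_*=f'_*i'^!$.
\item[(T3)] For a smooth divisor $i\colon D\mono X$, one has
$i_!(1)=c(\cO(D))$ and $i_*i^!a=c(\cO(D))\cap a$.
\end{itemize}
Their construction for closed embeddings is recalled in Section~3.

\begin{de}
Put $\delta_X=(\Delta_X)_!(1)\in A^0(X\times X)$. If $X$ is projective,
its \emph{fundamental class} is $[X]=\pi_X^!(1)\in A_0(X)$, and its
\emph{duality maps} are
\[
\cD^\bullet(\alpha)=\alpha\cap[X],\qquad \cD_\bullet(a)=\delta_X/a.
\]
\end{de}

\begin{theorem}[Poincar\'e Duality~\cite{PY1}]\label{main}
For every $\cA$ and $\gamma$ as above and every smooth projective
variety $X$, the maps $\cD^\bullet\colon A^*(X)\to A_*(X)$ and
$\cD_\bullet\colon A_*(X)\to A^*(X)$ are inverse to each other.
\end{theorem}

When $\gamma$ has bidegree $(2,1)$ and $X$ has pure dimension $d$, the
class $\delta_X$ has bidegree $(2d,d)$. The theorem then gives
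$A^{p,q}(X)\cong A_{2d-p,d-q}(X)$.

We derive the theorem from the following two assertions.

\begin{prop}[Embedding Formulae]\label{emb}
For a closed embedding $i\colon Y\mono X$ and $a\in A_*(X)$,
\[
\textup{(a)}\quad i_*i^!a=i_!(1)\cap a,\qquad\qquad
\textup{(b)}\quad \delta_Y/i^!a=i^*(\delta_X/a).
\]
\end{prop}

\begin{theorem}[Constancy]\label{const}
Let a class $u_X\in A^*(X)$ be given for every smooth projective
variety $X$. Suppose that $u_{\pt}=1$ and that $i^*u_X=u_Y$ for every
closed embedding $i\colon Y\mono X$. Then $u_X=1$ for all $X$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $u_X=\delta_X/[X]$. Then $u_{\pt}=1$. For a closed embedding
$i\colon Y\mono X$ we have $i^![X]=[Y]$ by (T1), so $i^*u_X=u_Y$ by
Proposition~\ref{emb}(b). Theorem~\ref{const} now gives
\[
\delta_X/[X]=1.
\]

Fix $X$ and drop the subscripts. For $\alpha\in A^*(X)$, property (T1)
gives $\delta\cup p_2^*\alpha=\Delta_!(\alpha)=p_1^*\alpha\cup\delta$.
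So, by \eqref{P1} and~\eqref{P2}, every $b\in A_0(X)$ satisfies
\begin{equation}\label{one}
\delta/(\alpha\cap b)=\alpha\cup(\delta/b).
\end{equation}
Next, Proposition~\ref{emb}(a) gives
$p_{1*}(\delta\cap-)=p_{1*}\Delta_*\Delta^!=\Delta^!$. By (T2), the
transposition $\tau$ of $X\times X$ satisfies
$\Delta^!\tau_*=\Delta^!$. So, by~\eqref{P3}, for all $a\in A_*(X)$,
\begin{equation}\label{two}
(\delta/a)\cap b=\Delta^!(b\times a)=\Delta^!(a\times b)
=(\delta/b)\cap a.
\end{equation}
For $b=[X]$, formulae \eqref{one} and~\eqref{two} say that
$\cD_\bullet\cD^\bullet\alpha=\alpha$ and
$\cD^\bullet\cD_\bullet a=a$.
\end{proof}

\section{Proof of the Embedding Formulae}

We first recall the construction of the traces of a closed embedding
$i\colon Y\mono X$. Let $N$ be its normal bundle, of locally constant
rank $r$. Deformation to the normal cone gives the purity equivalence
$X/(X-Y)\simeq\Th(N)$ \cite[\S3, Thm.~2.23]{MV}. The Thom class
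$\thom(N)\in A^0(\Th(N))$ is the unique class whose image in
$A^0(\PP(\mathbf 1\oplus N))$ is $c_r(N\otimes\cO(1))$, and it commutes
with pull-back of bundles~\cite[\S3]{Pa1}. Let
$g_i\colon X\rightsquigarrow Y$ be the composite
\[
X_+\to X/(X-Y)\simeq\Th(N)\to Y_+\wedge\Th(N)
\xrightarrow{\id\wedge\thom(N)}Y_+\wedge\cA,
\]
where the middle arrow is induced by the natural map $N\to Y\times N$
and shifts are suppressed. The traces are given by
\begin{equation}\label{gys}
i_!\alpha=\alpha\circ g_i,\qquad i^!a=g_i\circ a.
\end{equation}
The first formula is the definition of $i_!$ in~\cite{Pa2}; see
also~\cite[\S1, Step~1]{Le}. The second is the same construction read
in homology. For a reader who prefers to take $i^!$ as given by
(T1)--(T3), it is deduced from these properties in Lemma~\ref{axioms}.

For $f$ transversal to $i$ and for any variety $W$,
\begin{equation}\label{nat}
g_i\circ f=f'\circ g_{i'},\qquad g_{\id_W\times i}=\id_W\times g_i.
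\end{equation}
Indeed, $f$ induces a map of deformation spaces and identifies $N_{i'}$
with $f'^*N$, so it commutes with each arrow in the definition of
$g_i$. Likewise, the deformation space and the normal bundle of
$\id_W\times i$ are the products of $W$ with those of $i$, and the Thom
class is pulled back from~$N$.

\begin{proof}[Proof of Proposition~\ref{emb}]
(a) The map $\Delta_X$ is transversal to
$\id\times i\colon X\times Y\mono X\times X$, and the induced embedding
is $i$. By~\eqref{nat},
\[
(\id_X\times g_i)\circ\Delta_X=(i,\id_Y)\circ g_i.
\]
Compose with $\id_X\times\pi_Y$ on the left and with $a$ on the right.
Since $\pi_Y\circ g_i=i_!(1)$, formula~\eqref{comp} gives
\begin{equation}\label{cap}
i_!(1)\cap a=i_*(g_i\circ a),
\end{equation}
which is (a).

(b) The map $i\times\id\colon Y\times X\to X\times X$ is transversal to
$\Delta_X$, and the induced embedding is the graph
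$(\id_Y\times i)\circ\Delta_Y$. By (T2) and (T1), followed by
\eqref{gys} and~\eqref{nat},
\[
(i\times\id)^*\delta_X=(\id_Y\times i)_!\,\delta_Y
=\delta_Y\circ(\id_Y\times g_i).
\]
Compose with $\id_Y\times a$ on the right. By \eqref{comp}
and~\eqref{P4}, the first term becomes $i^*(\delta_X/a)$ and the last
becomes $\delta_Y/i^!a$.
\end{proof}

\section{Proof of the Constancy Theorem}

Every projective variety embeds in a projective space, so it suffices
to show that $u_{\PP^n}=1$. Put
\[
Q=\PP^n\times\PP^n,\qquad
J=\{(x,y)\in Q: x_0y_0+\dots+x_ny_n\ne0\}.
\]
The Segre embedding $e\colon Q\mono\PP^m$ sends $J$ into the complement
$\Af^m$ of a hyperplane. We claim that
\begin{equation}\label{key}
u_Q|_J=(f|_J)^*u_Z
\end{equation}
for \emph{every} morphism $f\colon Q\to Z$ to a smooth projective
variety.

By hypothesis, $u_{Z\times\PP^m}$ restricts to $u_Z$ on
$Z\times\{0\}$. By homotopy invariance, its restriction to
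$Z\times\Af^m$ is therefore $p_1^*u_Z$. The map
$(f,e)\colon Q\to Z\times\PP^m$ is a closed embedding, so
$u_Q=(f,e)^*u_{Z\times\PP^m}$. As $(f,e)$ sends $J$ into
$Z\times\Af^m$, this proves~\eqref{key}.

Apply~\eqref{key} to $p_1\colon Q\to\PP^n$ and to $Q\to\pt$. With
$p=p_1|_J$, we obtain
\[
p^*u_{\PP^n}=u_Q|_J=1.
\]
Over the chart $x_l\ne0$, the map $p$ is a trivial $\Af^n$-bundle:
after normalizing $x_l=1$ and $\sum x_jy_j=1$, the $y_j$ with $j\ne l$
are coordinates on the fibre. By homotopy invariance and the
Mayer--Vietoris sequence, $p^*$ is an isomorphism. Hence
$u_{\PP^n}=1$. \qed

\medskip
The proof of Theorem~\ref{main} is now complete.

\appendix
\section{Complements on trace structures}

This appendix shows that nothing is concealed in our use of the traces.
The formula for $i^!$ in~\eqref{gys} is forced by (T1)--(T3), and the
existence of the classes $[X]$ can be recovered from our argument.

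Here we use the Projective Bundle Theorem~\cite{Pa1,Ne,Pi}. Let $E$
have rank $r$ over $Y$, let $p\colon\PP(E)\to Y$ be the projection, and
put $\zeta=c(\cO(1))$. Then the classes $\zeta^j$, $0\le j<r$, form an
$A^*(Y)$-basis of $A^*(\PP(E))$, with $\zeta^r=0$ for trivial $E$, and
the maps $p_*(\zeta^j\cap-)$ give an isomorphism
$A_*(\PP(E))\cong A_*(Y)^r$.

The next lemma is the usual uniqueness argument for Gysin maps;
compare~\cite{Pa2} and~\cite[\S3]{PY1}.

\begin{lemma}\label{axioms}
Any operators $i^!$ satisfying \textup{(T1)--(T3)} are given on closed
embeddings by $i^!a=g_i\circ a$.
\end{lemma}

\begin{proof}
Put $\Phi_i(a)=i^!a-g_i\circ a$. By (T2) and~\eqref{nat}, we have
$\Phi_if_*=f'_*\Phi_{i'}$ whenever $f$ is transversal to $i$.

First consider a zero section
$s\colon Y\mono P=\PP(\mathbf 1\oplus N)$. The flag bundle of $N$,
pulled back to $P$, is smooth over $P$, and its homology maps onto that
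of $P$. So we may assume that $N$ has a full flag $(N_j)$ with line
quotients $L_j$. Then $s$ is the composite of the divisors
$\PP(\mathbf 1\oplus N_{j-1})\subset\PP(\mathbf 1\oplus N_j)$, whose
line bundles are $L_j\otimes\cO(1)$. By (T1), (T3) and the naturality
of the cap-product,
\[
s_!(1)=\prod_jc(L_j\otimes\cO(1)),\qquad
s_*s^!a=\prod_jc(L_j\otimes\cO(1))\cap a.
\]
Formula~\eqref{cap}, whose proof did not involve $i^!$, now gives
$s_*\Phi_s=0$. Since $s$ has a retraction, $\Phi_s=0$.

For general $i$, let $B$ be the blow-up of $X\times\Af^1$ along
$Y\times\{0\}$. Let $t\colon Y\times\Af^1\mono B$ be the natural
embedding and $U$ its complement. The exceptional divisor $P$ and the
fibre $X$ over $1$ are transversal to $t$, with induced embeddings $s$
and $i$. By purity, $A_*(P,P-Y)\cong A_*(B,U)$. Since $P-Y$ is a line
bundle over $\PP(N)$, the Projective Bundle Theorem shows that
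$A_*(P-Y)\to A_*(P)$ is injective. So $A_*(P)\to A_*(B,U)$ is onto, and
$A_*(B)$ is the sum of the images of $A_*(P)$ and $A_*(U)$. The map
$\Phi_t$ vanishes on the first image because $\Phi_s=0$, and on the
second because $t^{-1}(U)$ is empty. Hence $\Phi_t=0$. As
$A_*(Y)\to A_*(Y\times\Af^1)$ is bijective, $\Phi_i=0$.
\end{proof}

\begin{rem}
Of the classes $[X]$ we used only that $[\pt]=1$ and $i^![X]=[Y]$. Such
a family can be produced from closed embeddings alone, by letting the
diagonal determine the fundamental class as in~\cite[\S5]{De}.

Let $j\colon\pt\mono\PP^n$ be a rational point. Then
$j^!=(\pi_{\PP^n})_*(\zeta^n\cap-)$ is onto, so we can choose
$b\in A_0(\PP^n)$ with $j^!b=1$. By Proposition~\ref{emb}(b), the class
$v=\delta_{\PP^n}/b$ satisfies $j^*v=1$. It is therefore a unit of
$A^0(\pt)[\zeta]/(\zeta^{n+1})$. For $i\colon X\mono\PP^n$ put
$b_X=i^!(v^{-1}\cap b)$. By~\eqref{one} and Proposition~\ref{emb}(b),
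we have $\delta_X/b_X=1$. Then \eqref{one} and~\eqref{two} show that
$\cD_\bullet$ is bijective. So $b_X=\cD_\bullet^{-1}(1)$ does not depend
on the choices, and these classes form a family of the required kind by
Proposition~\ref{emb}(b). The Constancy Theorem shows that there is no
other.
\end{rem}

\end{document}
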